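\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\from}{\colon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Skel}{Sk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\In}{In}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exceptional points in boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the boundary of a one-ended hyperbolic group is locally $k$-connected as soon as the complement of $\xi$ is $k$-connected for all points $\xi$ outside a set of Hausdorff dimension less than one. This strengthens a theorem of Barrett~\cite{barrett}, in which $k=1$ and no exceptions are allowed. The bound is optimal: we construct a $\CAT(-1)$ group for which the points with non-simply connected complement form a countable union of rectifiable circles.
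\end{abstract}

\section{Introduction}

A hyperbolic group $G$ can magnify any small piece of its Gromov boundary $\partial G$ to a definite size, and in the limit one sees the complement of a point. Point complements therefore govern the local topology of $\partial G$. Bestvina and Mess~\cite{bm} used this principle to prove that a connected boundary without cut points is locally connected. Bowditch~\cite{bowditch} and Swarup~\cite{swarup} then showed that cut points never occur, and Bonk and Kleiner~\cite{bk} made the local connectedness linear.

A space is \emph{locally $k$-connected}, or $\LC^k$, if each neighbourhood $U$ of each point contains a neighbourhood $V$ such that all maps $S^j\to V$ with $j\le k$ are null-homotopic in $U$. A metric space is \emph{linearly} $\LC^k$ if there is a constant $C$ such that each such sphere of sufficiently small diameter $d$ bounds a ball of diameter at most $Cd$.

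Barrett~\cite[Theorem 1.2]{barrett} proved that, for $G$ one-ended, $\partial G$ is $\LC^1$ if and only if $\partial G-\set\xi$ is simply connected for every $\xi$. He asked whether the same holds in higher dimensions, and whether it is enough for $\partial G$ itself to be simply connected~\cite[Questions 6.3 and 6.1]{barrett}. More recently Tselekidis~\cite{tselekidis} showed that simple connectedness of $\partial G$ is undecidable. He also reports that simply connected boundaries of one-ended hyperbolic Coxeter groups have no ``$\pi_1$-puncture-points''.

In the arguments of~\cite{bm,barrett} the point $\xi$ comes from a compactness argument and cannot be chosen in advance, so the hypothesis is needed at every point. This suggests the following question.

\begin{question}
At how many points $\xi$ must $\partial G-\set\xi$ be examined?
\end{question}

Our main theorem says that any set of Hausdorff dimension less than one, and in particular any countable set, can be ignored.

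\begin{theorem}\label{thm:main}
Let $G$ be a one-ended hyperbolic group, let $k\geq 1$, and give $\partial G$ any visual metric. The following are equivalent.
\begin{enumerate}
\item The space $\partial G-\set\xi$ is $k$-connected for all $\xi$ outside some set of Hausdorff dimension less than $1$.
\item The space $\partial G$ is $\LC^k$.
\item The space $\partial G-\set\xi$ is $k$-connected for all $\xi$.
\item The space $\partial G$ is linearly $\LC^k$.
\end{enumerate}
\end{theorem}

Barrett's theorem is the equivalence of (2) and (3) for $k=1$. The substance of Theorem~\ref{thm:main} is that (1) implies the rest: the \emph{exceptional set}
\[
E_k=\set{\xi\in\partial G\mid \partial G-\set\xi\text{ is not $k$-connected}}
\]
is either empty or of dimension at least $1$. One would like to go further and examine just one point. This is impossible, and in fact the number $1$ cannot be increased.

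\begin{theorem}\label{thm:example}
There is a one-ended group $G$ acting geometrically on a proper $\CAT(-1)$ space such that $\partial G$ is simply connected and $E_1$ is a non-empty countable union of circles, each rectifiable in a visual metric. In particular $E_1$ has Hausdorff dimension exactly $1$, and $\partial G$ is not $\LC^1$.
\end{theorem}

The two theorems also settle Barrett's two questions. We prove sharpness only for $k=1$.

In Section~\ref{sec:rips} we map skeleta of the Rips complex to $\partial G$, in the spirit of~\cite{bm,barrett}, using only finitely many maps up to translation. The obstruction to extending over the next skeleton is concentrated at those $g\in G$ for which $g^{-1}$ is close to a compact subset of $E_k$.

In Section~\ref{sec:avoid} we show that if $E_k$ has dimension less than $1$ then these elements are too sparse to form long chains. Each point of $\partial G$ therefore has small neighbourhoods whose frontiers avoid the obstruction. The counting argument is modelled on the potential version of Schmidt's game~\cite{bfs}.

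In Section~\ref{sec:lc} we cut null-homotopies along these frontiers. There are only countably many possible outcomes, whereas a failure of $\LC^k$ would produce uncountably many. Counting infinite products of loops is a familiar device in wild topology; compare~\cite{ms,shelah}.

Sections~\ref{sec:complex} and~\ref{sec:group} contain the example, which combines Higman's embedding theorem with Davis's reflection group trick. The proofs of both theorems are completed in Section~\ref{sec:conclusion}.

\section{The Rips complex and the Gromov boundary}\label{sec:rips}

We refer to~\cite{bh} for hyperbolic geometry and to~\cite{whyburn} for Peano continua, that is, compact, connected, locally connected metric spaces.

\subsection{Scales and directions}

Until the end of Section~\ref{sec:lc}, $G$ is a one-ended group acting geometrically on a proper geodesic hyperbolic space with base point $o$, and $Z=\partial G$. Let $\rho$ be a visual metric on $Z$ with parameter $a>1$, scaled to have diameter $1$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants. By~\cite{bm,bowditch,swarup}, $Z$ is a Peano continuum without cut points, so $E_0=\emptyset$.

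For $x,y\in G\cup Z$ put $q(x,y)=a^{-(x\cdot y)_o}$, where $g\in G$ stands for $go$ in the Gromov product. Then $q\asymp\rho$ on $Z$, and $q$ satisfies the triangle inequality up to a constant factor. The \emph{scale} of $g$ is $r(g)=q(g,g)=a^{-d(o,go)}$. Moving the base point to $g^{-1}o$ gives
\begin{equation}\label{eq:mobius}
q(gx,gy)\asymp\frac{r(g)\,q(x,y)}{q(g^{-1},x)\,q(g^{-1},y)}.
\end{equation}

Fix distinct $\zeta_1,\zeta_2\in Z$. For each $g$ choose $i$ with $q(g^{-1},\zeta_i)\gtrsim 1$, and put $g^+=g\zeta_i$. Write $g^-=(g^{-1})^+$. By~\eqref{eq:mobius} with $y=1$ we have $q(g,g^+)\asymp r(g)$. Hence, for $\xi\in Z$,
\[
q(g,\xi)\asymp\rho(g^+,\xi)+r(g),\qquad q(g_1,g_2)\asymp\rho(g_1^+,g_2^+)+r(g_1)+r(g_2),
\]
and
\begin{equation}\label{eq:invert}
\rho(g\xi,g^+)+r(g)\asymp\frac{r(g)}{\rho(\xi,g^-)+r(g)}.
\end{equation}

For $C>1$, $\xi\in Z$ and $t\in(0,1]$ let
\[
G_C(\xi,t)=\set{g\in G\mid t/C<r(g)<Ct,\ \rho(g^+,\xi)<Ct}.
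\]
Since $a^{d(g_1o,g_2o)}=q(g_1,g_2)^2/(r(g_1)r(g_2))$, the diameter and the cardinality of this set are bounded in terms of $C$. By considering orbit points near a ray from $o$ to $\xi$, we can fix $A$ so that $G_A(\xi,t)$ is never empty.

Let $K$ be a Rips complex with vertex set $G$ in which every $G_{A+1}(\xi,t)$ spans a simplex. A partition of unity gives a continuous map
\[
h\from Z\times(0,1]\to K
\]
such that $h(\xi,t)$ lies in the simplex spanned by $G_A(\xi,t)$. Let $K_t$ be the full subcomplex on $\set{g\mid r(g)\le t}$. For $\Omega\subset Z$ let $K_t^\Omega$ be the full subcomplex of $K_t$ on the vertices with $g^-\notin\Omega$.

\subsection{Mapping skeleta to the boundary}

\begin{definition}
A continuous map $\nu$ from a subcomplex of $K$ to $Z$ is \emph{admissible} if, as $\sigma$ ranges over the simplices of the subcomplex and $g$ over the vertices of $\sigma$,
\begin{enumerate}
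\item $\rho(\nu(x),g^+)\le Cr(g)$ for all $x\in\sigma$, with $C$ depending only on $\nu$, and
\item the maps $g^{-1}\circ\nu\circ g\from g^{-1}\sigma\to Z$ form a finite set.
\end{enumerate}
\end{definition}

It suffices to check these conditions for one vertex of each simplex. The map $g\mapsto g^+$ is admissible on $\Skel_0K$.

\begin{proposition}\label{prop:extend}
Let $k\geq0$ and suppose that there is an admissible map $\nu$ on $\Skel_kK_t$. Then there are $t'>0$ and a compact set $B\subset E_k$ such that, for every open $\Omega\supset B$, there is an admissible map on $\Skel_{k+1}K^\Omega_{t'}$.
\end{proposition}

\begin{proof}
For each $(k+1)$-simplex $\sigma$ of $K_t$ choose a vertex $g$, and let $\ell_\sigma$ be the restriction of $g^{-1}\circ\nu\circ g$ to the boundary of $g^{-1}\sigma$. These maps form a finite list $\ell_1,\dots,\ell_n$. By~\eqref{eq:invert} there is $c>0$ such that $\rho(\xi,g^-)+r(g)\geq 2c$ for all $\xi$ in the image of $\ell_\sigma$. Put $t'=\min\set{t,c}$.

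Let $O_i$ be the compact set of points at distance at least $c$ from the image of $\ell_i$. Let $B_i$ be the set of $\xi\in O_i$ such that $\ell_i$ is not null-homotopic in $Z-\set\xi$. A null-homotopy has compact image, so $B_i$ is closed. Put $B=\bigcup B_i$.

Given $\Omega$, compactness of $O_i-\Omega$ provides $c'>0$ and finitely many fillings of $\ell_i$ such that each point of $O_i-\Omega$ is at distance at least $c'$ from one of them. If $\sigma\subset K^\Omega_{t'}$ and $\ell_\sigma=\ell_i$, then $g^-\in O_i-\Omega$. Choose one of these fillings at distance at least $c'$ from $g^-$ and translate it by $g$ to extend $\nu$ over $\sigma$. The extension is admissible by~\eqref{eq:invert}.
\end{proof}

We shall often use the fact that a simplicial approximation to a map $u$ sends each point $x$ into the smallest closed simplex containing $u(x)$.

\begin{proposition}\label{prop:empty}
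If $E_k=\emptyset$ then there is an admissible map on $\Skel_{k+1}K_t$ for some $t>0$, and $Z$ is linearly $\LC^k$. Conversely, if $Z$ is $\LC^k$ then $E_k=\emptyset$.
\end{proposition}

\begin{proof}
If $E_k=\emptyset$, repeated use of Proposition~\ref{prop:extend} with $\Omega=\emptyset$ gives the admissible map $\nu$; we may assume $t\le1$. Let $f\from S^j\to Z$, with $j\le k$, have image of diameter $d\in(0,t/A]$. Map $S^j\times(0,d]$ to $K_t$ by $(x,\tau)\mapsto h(f(x),\tau)$. The image of $S^j\times\set d$ lies in one simplex, so coning gives a map from an open $(j+1)$-ball to $K_t$. Take a simplicial approximation and compose it with $\nu$. The result is within $O(\tau)$ of $f(x)$ at $(x,\tau)$. It therefore extends by $f$ to a map of the closed ball, with image of diameter $O(d)$.

Conversely, let $Z$ be $\LC^k$ and let $f\from S^j\to Z-\set\xi$ with $j\le k$. Choose $g_n$ with $g_n^{-1}\in G_A(\xi,1/n)$. By~\eqref{eq:invert}, $g_nf$ lies within $O(1/n)$ of $g_n^+$, whereas $\rho(g_n\xi,g_n^+)\gtrsim1$ for large $n$. A compact $\LC^k$ space is uniformly $\LC^k$, so $g_nf$ is null-homotopic in $Z-\set{g_n\xi}$ for large $n$.
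\end{proof}

The argument for the converse is Barrett's.

\section{Avoiding a set of small dimension}\label{sec:avoid}

\subsection{Chains}

A \emph{$\Lambda$-chain} is a sequence $g_1,\dots,g_n$ in $G$ such that, for all $i$,
\[
\rho(g_i^+,g_{i+1}^+)\le\Lambda\bigl(r(g_i)+r(g_{i+1})\bigr).
\]
Consecutive terms may have very different scales. The next proposition turns information about the points $g^-$ into information about the points $g^+$.

\begin{proposition}\label{prop:chains}
Let $B\subset Z$ be compact, of Hausdorff dimension less than $1$, and let $\Lambda\geq1$. There are an open set $\Omega\supset B$ and a constant $C$ such that every $\Lambda$-chain with all $g_i^-\in\Omega$ satisfies $\rho(g_1^+,g_n^+)\le C\max_i r(g_i)$.
\end{proposition}

\begin{proof}
We may assume $B\neq\emptyset$. Fix $s$ with $\dim B<s<1$, and $\lambda\in(0,1/4]$ with $8\lambda\le\lambda^s$. Put $\alpha=\lambda/(2\Lambda)$. Cover $B$ by finitely many open balls $B(\xi_j,t_j)$ with $\sum t_j^s<\eta$, where $\eta<1$ will be chosen shortly. Let $\Omega$ be their union, let $t_*=\min t_j$, and choose $w_j\in G_A(\xi_j,t_j)$.

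Consider the elements $g$ with $g^-\in\Omega$ and $r(g)\le t_*$. For each, choose $j$ with $g^-\in B(\xi_j,t_j)$, and put $\hat g=gw_j$ and $R(g)=r(g)/t_j$. Since $q(g^{-1},w_j)\asymp t_j$, equation~\eqref{eq:mobius} gives
\[
r(\hat g)\asymp q(g,\hat g)\asymp R(g),
\]
with constants independent of the cover. Fix $\zeta\in Z$ and $d\le1$. If $\rho(g^+,\zeta)\le2d$ and $\lambda d\le R(g)<d$, then $\hat g$ belongs to a set $G_{C'}(\zeta,d)$ of cardinality at most $M$, where $C'$ and $M\geq1$ do not depend on the cover. As $\hat g$ and $j$ determine $g$, and $r(g)<t_jd$, we obtain
\begin{equation}\label{eq:count}
\sum_{\substack{\rho(g^+,\zeta)\le2d\\ \lambda d\le R(g)<d}}r(g)^s\le M\eta d^s.
\end{equation}
We take $\eta=\alpha^s/M$.

We claim that $C=1/t_*$ works. Suppose that some chain violates the inequality. Deleting loops, we may assume that its terms are distinct. They satisfy $r(g_i)<t_*$ and $R(g_i)<d_0$, where $d_0=\rho(g_1^+,g_n^+)$. For a subchain $I=(g_u,\dots,g_v)$ define
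\[
\Phi_d(I)=\sum_{g\in I,\ R(g)\geq d}r(g)^s.
\]
Call $I$ \emph{$d$-light} if $\rho(g_u^+,g_v^+)\geq d$, all of its points $g_i^+$ lie within $2d$ of $g_u^+$, and $\Phi_d(I)\le(\alpha d)^s$.

The last condition implies that $r(g)\le\alpha d$ for \emph{all} $g\in I$, because $R(g)<d$ gives $r(g)<\eta^{1/s}d$. The steps of $I$ then have length at most $\lambda d$. Since $\Phi_{d_0}$ vanishes on the whole chain, some initial segment is $d_0$-light.

Let $I$ be $d$-light. Cut it into consecutive disjoint pieces, ending each piece at its first point at distance at least $\lambda d$ from its start, and discard any incomplete final piece. Each piece stays within $2\lambda d$ of its start, and successive starts are at most $3\lambda d$ apart. There are therefore at least $(1-\lambda)/(3\lambda)\geq1/(4\lambda)$ pieces. By~\eqref{eq:count}, $\Phi_{\lambda d}(I)\le2(\alpha d)^s$. So some piece $I'$ has
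\[
\Phi_{\lambda d}(I')\le8\lambda(\alpha d)^s\le(\alpha\lambda d)^s,
\]
and is $\lambda d$-light. By induction our finite chain contains, for every $m$, an element of scale at most $\alpha\lambda^md_0$. This is absurd.
\end{proof}

\subsection{Tame frontiers}

Fix $k\geq1$ and embed $Z$ isometrically in a Banach space. For $S\subset Z$ we write $S^\epsilon$ for the open $\epsilon$-neighbourhood of $S$ in the Banach space, and $N_t(S)$ for its open $t$-neighbourhood in $Z$. If $k=1$, a \emph{cycle} means a loop and \emph{trivial} means null-homotopic. If $k\geq2$, a cycle means an integral singular $k$-cycle and trivial means null-homologous.

\begin{definition}
A compact set $\Sigma\subset Z$ is \emph{tame} if for every open $U\supset\Sigma$ there are a neighbourhood $N_{t_0}(\Sigma)\subset U$, a finite complex $Y$ and a map $p\from N_{t_0}(\Sigma)\to Y$ with the following property. For each $\epsilon>0$ and all sufficiently small $t$, any cycle in $N_t(\Sigma)$ whose image in $Y$ is trivial is itself trivial in $U^\epsilon$.
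\end{definition}

\begin{proposition}\label{prop:tame}
Suppose that $E_{k-1}=\emptyset$ and $\dim E_k<1$. Then each point of $Z$ has arbitrarily small neighbourhoods that are Peano continua with tame frontier.
\end{proposition}

\begin{proof}
Every connected subset of $Z$ has a Peano continuum neighbourhood of almost the same diameter: take a surjection $[0,1]\to Z$, subdivide the interval finely, and use those pieces whose images meet the set. Since $Z$ is linearly $\LC^0$, there is therefore $\Lambda$ such that each open ball $B_g=B(g^+,2A^2r(g))$ lies in a Peano continuum $P_g\subset B(g^+,\Lambda r(g))$.

Propositions~\ref{prop:empty} and~\ref{prop:extend} give a compact set $B\subset E_k$. Take $\Omega$ from Proposition~\ref{prop:chains}, and an admissible map $\nu$ on $\Skel_{k+1}K^\Omega_{t'}$. Call $g$ \emph{bad} if $g^-\in\Omega$. A sequence of sets $P_g$, each meeting the next, with all $g$ bad and of scale at most $\delta$, has union of diameter $O(\delta)$.

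Let $P'$ be a small Peano continuum neighbourhood of the given point. Adjoin to $P'$ all such sequences that meet it, and let $P$ be the closure of the union. This is a continuum within $O(\delta)$ of $P'$. To see that it is locally connected, let $\delta'<\delta$. The union of $P'$ and the finitely many adjoined sets of scale greater than $\delta'$ is a finite union of connected sets of diameter less than $\delta'$. Every other adjoined set is linked to one of these by a sequence of scale at most $\delta'$. So $P$ is a finite union of continua of diameter $O(\delta')$, and Sierpi\'nski's criterion applies.

Let $\Sigma$ be the frontier of $P$. If $g$ is bad and $r(g)\le\delta$, then $B_g$ is either contained in $P$ or disjoint from it, so $B_g$ misses $\Sigma$. On the other hand, if $\xi\in N_t(\Sigma)$ and $g\in G_A(\xi,t)$, then $B_g$ meets $\Sigma$. Thus, for $t_0$ small enough,
\[
h(N_t(\Sigma)\times\set t)\subset K^\Omega_{t'}\qquad\text{for all }t\le t_0.
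\]
Let $p=h(\cdot,t_0)$ on $N_{t_0}(\Sigma)$ and let $Y$ be the smallest subcomplex containing its image.

Let $u$ map a finite complex $M$ of dimension at most $k$ to $N_t(\Sigma)$. Take a simplicial approximation to the map $(x,\tau)\mapsto h(u(x),\tau)$ on $M\times[t,t_0]$, and compose it with $\nu$. At time $\tau$ the resulting homotopy is within $O(\tau)$ of $u$. It lies in $U$ if $t_0$ was chosen small enough, and for $t$ small its initial map is linearly homotopic to $u$ in $U^\epsilon$. Its final map is $\nu\circ u'$, where $u'\from M\to\Skel_{k+1}Y$ is homotopic in $Y$ to $p\circ u$. The inclusion $\Skel_{k+1}Y\subset Y$ is an isomorphism on $\pi_1$ and on $H_k$, so $\Sigma$ is tame.
\end{proof}

\section{Local $k$-connectedness}\label{sec:lc}

This section is devoted to the following proposition, whose proof does not use the group.

\begin{proposition}\label{prop:lc}
Suppose that $Z$ is $\LC^{k-1}$, that every non-surjective map $S^k\to Z$ is null-homotopic, and that each point has arbitrarily small Peano continuum neighbourhoods with tame frontier. Then $Z$ is $\LC^k$.
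\end{proposition}

\subsection{Approximate fillings}

Say that a $k$-sphere in $U$ is \emph{almost trivial in $U$} if it is trivial in $U^\epsilon$ for every $\epsilon>0$. The next lemma is of a classical kind, but we include a proof.

\begin{lemma}\label{lem:approx}
Let $Z$ be $\LC^{k-1}$. Suppose that for each $b\in Z$ and each open $U\ni b$, all $k$-spheres sufficiently close to $b$ are almost trivial in $U$. Then $Z$ is $\LC^k$.
\end{lemma}

\begin{proof}
Let $u$ map a finite complex of dimension at most $k+1$ to $Z^\epsilon$, sending a given subcomplex into $Z$. Subdivide finely, move the remaining vertices into $Z$, extend over the $k$-skeleton using $\LC^{k-1}$, and cone off the $(k+1)$-simplices linearly. We call this \emph{straightening}. Given $\delta>0$, if $\epsilon$ is small enough then the new map is $\delta$-close to $u$, agrees with $u$ on the $k$-skeleton of the subcomplex, sends the $k$-skeleton into $Z$, and sends each simplex to a set of diameter less than $\delta$.

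We first show that spheres near $b$ are null-\emph{homotopic} in $U^\delta$ for all $\delta$. This needs proof only for $k\geq2$. Choose open neighbourhoods $U_1,U_2$ of $b$ with $\overline{U_2}\subset U_1\subset U$, so that maps of finite complexes of dimension at most $k-1$ to $U_1$ are null-homotopic in $U$. Let $f\from S^k\to U_2$ be almost trivial in $U_2$. It extends to a map $M\to U_2^\epsilon$, where $M$ is a finite $(k+1)$-complex in which $S^k$ is null-homologous. Straighten this map, and then extend it within $U$ over the cone on $\Skel_{k-1}M$. The enlarged complex is $(k-1)$-connected, so $S^k$ is null-homotopic in it by the Hurewicz theorem. For small $\epsilon$ its image lies in $U^\delta$.

By compactness there are now numbers $\delta_n\le2^{-n}$ such that a $k$-sphere in $Z$ of diameter less than $\delta_n$ bounds a ball of diameter less than $2^{-n}$ in every $Z^\epsilon$. After straightening, it bounds a ball of diameter less than $2^{1-n}$ with $k$-skeleton in $Z$ and simplices of diameter less than $\delta_{n+1}$. Refill each top simplex in the same way, and continue. These maps converge uniformly to a filling in $Z$ of diameter $O(2^{-n})$.
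\end{proof}

To prove Proposition~\ref{prop:lc} we may therefore suppose, for a contradiction, that $b\in U$, where $U\neq Z$ is open, and that there are $k$-spheres arbitrarily close to $b$ that are not almost trivial in $U$.

\subsection{Spheres of dimension at least two}

\begin{proof}[Proof of Proposition~\ref{prop:lc} for $k\geq2$]
Let $P\subset U$ be a compact neighbourhood of $b$ with tame frontier $\Sigma$, and write $N_t=N_t(\Sigma)$. Choose inductively spheres $f_n$ in $P$, based at $b$, and decreasing numbers $\epsilon_n\to0$, so that $[f_n]\neq0$ in $H_k(U^{\epsilon_n})$ and $f_{n+1}$ lies in $B(b,\epsilon_n)$. For $\omega\subset\mathbb N$ let $f_\omega$ be the infinite concatenation of the $f_n$ with $n\in\omega$. If $\omega$ and $\omega'$ first differ at $n$, then
\begin{equation}\label{eq:distinct}
[f_\omega]-[f_{\omega'}]=\pm[f_n]\neq0\quad\text{in }H_k(U^{\epsilon_n}),
\end{equation}
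since both tails lie in the convex set $\set b^{\epsilon_n}$.

Each $f_\omega$ is null-homotopic in $Z$, so is the boundary of some $c_\omega\in H_{k+1}(Z,P)$. Let $z_\omega(t)$ be the image of $c_\omega$ under
\[
H_{k+1}(Z,P)\to H_{k+1}(Z,P\cup N_t)\cong H_{k+1}((Z-P)\cup N_t,N_t)\to H_k(N_t).
\]
These classes are compatible as $t$ varies, and $z_\omega(t)=[f_\omega]$ in $H_k(P\cup N_t)$. Take $p\from N_{t_0}\to Y$ as in the definition of tameness. As $H_k(Y)$ is countable, there are $\omega\neq\omega'$ with $p_*z_\omega(t_0)=p_*z_{\omega'}(t_0)$. Then $[f_\omega]=[f_{\omega'}]$ in $H_k(U^\epsilon)$ for every $\epsilon$, contrary to~\eqref{eq:distinct}.
\end{proof}

\subsection{Loops}

For loops we have to cut along a connected set. We use the following form of the movability of plane continua, which is due to Borsuk.

\begin{lemma}\label{lem:join}
Let $\Theta$ be a continuum in a closed disc, let $y',y''\in\Theta$, and let $O$ be an open neighbourhood of $\Theta$. There are paths from $y'$ to $y''$ in arbitrarily small neighbourhoods of $\Theta$ that are all homotopic in $O$ relative to their end points.
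\end{lemma}

\begin{proof}
The disc is a retract of $S^2$, so we may work in $S^2$. The components of $S^2-\Theta$ are open discs. Thus $\Theta$ has a basis of connected neighbourhoods, each obtained from $S^2$ by deleting one closed Jordan disc from each of finitely many components. Fix such a neighbourhood $O'\subset O$ and a path in $O'$ from $y'$ to $y''$. By pushing outwards in the deleted discs, we can homotope this path within $O'$ into any smaller neighbourhood of the same form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lc} for $k=1$]
We may assume that $Z$ is not a circle. We claim that $V-\set b$ is connected for every connected open $V\ni b$. If not, write it as a disjoint union $V_1\cup V_2$ of non-empty open sets. As $Z-\set b$ is arcwise connected, some simple closed curve leaves $b$ through $V_1$ and returns through $V_2$. For small $\delta$, define a map $Z\to\mathbb R/\mathbb Z$ by $\min\set{1,\rho(\cdot,b)/\delta}$ on $V_1$ and $0$ elsewhere. It is continuous and has degree $\pm1$ on the curve. But the curve is not all of $Z$, so it is null-homotopic. This proves the claim.

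Any path can therefore be diverted around $b$ inside an arbitrarily small ball, and this does not alter the class of a loop in $U^\epsilon$. In particular $P-\set b$ is path connected for each Peano continuum neighbourhood $P$ of $b$. We can now choose inductively:
\begin{enumerate}
\item Peano continuum neighbourhoods $U\supset P_1\supset P_2\supset\cdots$ shrinking to $b$, with tame frontiers $\Sigma_n$, and points $x_n\in\Sigma_n$;
\item loops $f_n$ in $P_n-\set b$, based at $x_n$ and essential in $U^{\epsilon_n}$, such that $P_{n+1}$ lies in $B(b,\epsilon_n)$ and misses $f_n$;
\item paths $\alpha_n$ in $P_n$ from $x_n$ to $x_{n+1}$, meeting $P_{n+1}$ only at their final time.
\end{enumerate}
For $\omega\in\set{0,1}^{\mathbb N}$ let $\beta_\omega=f_1^{\omega_1}\alpha_1f_2^{\omega_2}\alpha_2\cdots$, a path from $x_1$ to $b$. It enters $P_n$ at $x_n$ and never leaves again. Let $\beta_{\omega,n}$ be the part before this entry. Put $\gamma_\omega=\beta_\omega\beta_0^{-1}$, where $0$ is the zero sequence. If $\omega$ and $\omega'$ first differ at $n$, then $\gamma_\omega\gamma_{\omega'}^{-1}$ is conjugate to $f_n^{\pm1}$ in $U^{\epsilon_n}$, so is essential there.

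Fix $\omega$, and let $F\from D\to Z$ be a disc bounded by $\gamma_\omega$. Just one point $y\in\partial D$ maps to $b$. Redefine $F$ to be $b$ outside the component of $F^{-1}(Z-\set b)$ containing $\partial D-\set y$. Then $F$ is still continuous and $F^{-1}(Z-\set b)$ is connected. This open set therefore contains a continuum $C$ which contains both $F^{-1}(Z-U)$ and the base point of $\partial D$. Choose $n$ so that $P_n$ misses $F(C)$.

Let $J$ be the arc $\partial D\cap F^{-1}(P_n)$. Let $Q$ be the component of $F^{-1}(Z-P_n)$ containing $C$; it contains $\partial D-J$. Let $Q'$ be the component of $D-Q$ containing $J$. Both $Q'$ and its complement are connected, so by unicoherence of $D$ its frontier $\Theta$ is a continuum. This continuum contains the end points of $J$ and lies in the frontier of $Q$. Hence $F(\Theta)\subset\Sigma_n$ and $\Theta\cap C=\emptyset$.

Take $p_n\from N_{t_0}(\Sigma_n)\to Y_n$ from the tameness of $\Sigma_n$, chosen independently of $\omega$. Lemma~\ref{lem:join} gives, for all $t\le t_0$, paths in $F^{-1}(N_t(\Sigma_n))-C$ joining the ends of $J$ and homotopic to one another in $F^{-1}(N_{t_0}(\Sigma_n))$. Their images are loops $\lambda_{\omega,t}$ at $x_n$, and the class $[p_n\lambda_{\omega,t}]\in\pi_1(Y_n,p_nx_n)$ does not depend on $t$. Since $C$ is a continuum meeting $\partial D$, the components of $D-C$ are simply connected. As $F(D-C)\subset U$, it follows that
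\[
\gamma_\omega\simeq\beta_{\omega,n}\,\lambda_{\omega,t}\,\beta_{0,n}^{-1}\quad\text{in }U.
\]

There are only countably many possibilities for the triple $(n,\beta_{\omega,n},[p_n\lambda_{\omega,t}])$. Let $\omega\neq\omega'$ give the same triple. Then $\gamma_\omega\gamma_{\omega'}^{-1}$ is conjugate in $U$ to $\lambda_{\omega,t}\lambda_{\omega',t}^{-1}$ for all small $t$. By tameness it is null-homotopic in every $U^\epsilon$, a contradiction.
\end{proof}

\section{A complex over the hyperbolic plane}\label{sec:complex}

We turn to Theorem~\ref{thm:example}, with fresh notation. Let $\Pi$ be the hyperbolic plane in the disc model, tiled by regular right-angled pentagons whose vertices have algebraic coordinates. Let $\Gamma$ be the $1$-skeleton, and let $H$ be a torsion-free subgroup of finite index in the reflection group of the tiling. For $\xi\in\partial\Pi$ let
\[
b_\xi(z)=\log\frac{|z-\xi|^2}{1-|z|^2}
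\]
be the Busemann function.

We shall build a cocompact $H$-complex $L$ over $\Pi$ such that $L\cup\partial\Pi$ is simply connected, but ceases to be so when any point of $\partial\Pi$ is removed. Loops near $\partial\Pi$ will be contracted by carrying them all together around the circle. The motion is a zigzag, chosen so that a loop passes over any given $\xi$ before it has strayed far from its horoball about $\xi$.

\subsection{Combs}

Define $\theta\from[0,1]\to\mathbb R$ by $\theta(0)=0$, $\theta(2^{-n})=2\pi(-2)^{-n}$ for $n\geq0$, and linear interpolation. Let $R_t$ be rotation about $0$ through $\theta(t)$.

For each vertex $v$ choose a finite edge path from $v$, the \emph{spine}, which can be parametrised by $[0,1]$, pausing at each vertex, so as to stay within hyperbolic distance $d_0$ of $R_t(v)$. Here $d_0$ is independent of $v$. The \emph{tooth} at a vertex $u$ is the rooted tree of all edge paths $u=u_0,u_1,\dots,u_n$ with
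\begin{equation}\label{eq:tooth}
1-|u_i|\le c\kappa^i(1-|u|)\quad\text{for all }i.
\end{equation}
We fix rational $c>1$ and $\kappa<1$ so that, for each $z$ within $d_0$ of $u$, any outward radial ray from $z$ is followed at uniformly bounded distance by a ray in the tooth. The \emph{comb} at $v$ is the abstract tree obtained by attaching a tooth to each vertex of the spine.

Finally, let $T_v$ be the rooted tree of all edge paths from $v$ of length at most $m$, with the appropriate comb attached at each leaf. It is locally finite and has a natural map to $\Gamma$. The spines can be found by approximating $R_t(v)$, and~\eqref{eq:tooth} compares algebraic numbers, so we may take $T_v$ to depend computably on $v$.

\begin{lemma}\label{lem:ray}
For each $\xi$, every vertex has an edge along which $b_\xi$ drops by more than $1/4$. If $m$ is large enough then, for all $v$ and $\xi$, there is a ray from the root of $T_v$ whose vertices all satisfy $b_\xi\le b_\xi(v)$.
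\end{lemma}

\begin{proof}
The edge length $\ell$ satisfies $\cosh\ell=(1+\sqrt5)/2$. Some edge makes an angle at most $\pi/4$ with the direction of $\xi$, and along it $b_\xi$ changes by at most $\log(\cosh\ell-\sinh\ell/\sqrt2)<-1/4$.

It now suffices to find, in the comb at any vertex $v$, a ray on which $b_\xi-b_\xi(v)$ is uniformly bounded above. Let $\beta\in[-\pi,\pi]$ be the angle from $v$ to $\xi$ (take $\beta=0$ if $v=0$), and let $\tau$ be the first time with $\theta(\tau)=\beta$. For $t\le\tau$ we have $|\theta(t)|\le2|\beta|$. Also $|v-\xi|\geq2|v||\beta|/\pi$. Hence $|R_t(v)-\xi|\le(1+\pi)|v-\xi|$, and $b_\xi(R_t(v))\le b_\xi(v)+3$. Follow the spine until time $\tau$, and then follow a tooth along the radius to $\xi$.
\end{proof}

We fix such an $m\geq1$.

\subsection{Vertex and edge groups}

Infinitely many trees will cross each edge, and we need to encode them in finitely presented groups. Call a homomorphism $\iota\from A\to A'$ \emph{extending} if, for every homomorphism $\phi\from A\to Q$, there are $Q'\supset Q$ and $\phi'\from A'\to Q'$ with $\phi'\iota=\phi$. The two parts of the next lemma are read off from the embedding of Higman, Neumann and Neumann and from Higman's rope trick~\cite[IV.3, IV.7]{ls}.

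\begin{lemma}\label{lem:higman}
\begin{enumerate}
\item The words $w_i=a^{-i}ba^ic^{-i}d^{-1}c^i$, for $i\geq0$, define an extending homomorphism from the free group of countable rank to $F(a,b,c,d)$.
\item Every finitely generated, recursively presented group $A$ has an extending homomorphism to a finitely presented group.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $q_i\in Q$, the elements $q_ic^{-i}dc^i$ of $Q*F(c,d)$ freely generate a free subgroup. Adjoin a stable letter $a$ conjugating each to the next, and put $b=q_0d$. Then $w_i=q_i$.

For (2), write $A=F/N$ with $F$ free of finite rank. By Higman's theorem that finitely generated, recursively presented groups embed in finitely presented groups~\cite{higman}, the group $\langle F,t\mid[t,N]\rangle$ lies in a finitely presented group $J$. In $J$ we have $\langle F,F^t\rangle=F*_NF^t$. Let
\[
A'=\langle J\times A,\ s\mid (f,1)^s=(f,fN),\ (f^t,1)^s=(f^t,1)\rangle,
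\]
where $f$ runs over a basis of $F$. Since $f=f^t$ for $f\in N$, the relators of $A$ are redundant, so $A'$ is finitely presented. Replacing $A$ by $Q$ and $fN$ by $\phi(fN)$ gives an HNN extension $Q'$ of $J\times Q$, together with the required map $A'\to Q'$.
\end{proof}

All the choices that follow are made $H$-equivariantly; recall that $H$ acts freely on the cells of $\Pi$, with finitely many orbits. For each oriented edge $\vec e$ with terminal vertex $u$, each $n\geq0$ and each $h\in H$, take a copy $T(\vec e,n,h)$ of $hT_{h^{-1}u}$. Its root lies over $u$.

Give each vertex $v$ and each edge $e$ of $\Gamma$ its own copy $F_v$ or $F_e$ of $F(a,b,c,d)$. Using a computable enumeration, and never using a word twice in the same group, assign one of the words $w_i$ in $F_e$ to each tree edge $\varepsilon$ over $e$, and one of the words $w_i$ in $F_u$ to each pair $(\vec e,n)$ with $\vec e$ ending at $u$. Call these words $y_\varepsilon$ and $y_{\vec e,n}$.

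Let $A_v$ be the quotient of the free product of $F_v$ and the four groups $F_e$ with $e\ni v$ by one relation
\begin{equation}\label{eq:pants}
y_{\mathrm{in}}=\prod y_{\mathrm{out}}
\end{equation}
for each tree vertex over $v$. On the right are the words of the outgoing edges, in a fixed order. On the left is the word of the incoming edge, or $y_{\vec e,n}$ at the root of $T(\vec e,n,h)$. These relations are recursively enumerable. Choose an extending homomorphism from $A_v$ to a finitely presented group $A_v'$, with generators $z_1,\dots,z_N$; we may take $N$ independent of $v$.

Form $G_v$ from $A'_v$ by adding generators $x_{\vec e,n}$, for $\vec e$ starting at $v$ and $0\le n\le N$, and relations
\[
z_n=\prod_{\vec e}x_{\vec e,n}\qquad(1\le n\le N).
\]
Thus $G_v$ is finitely presented and is \emph{generated} by the $x_{\vec e,n}$. Let $G_e$ be the free product of $F_e$ with the free group on the letters $x_{\vec e,n}$ for both orientations of $e$. It maps to the groups at the two ends of $e$: the factor $F_e$ maps in the evident way, and $x_{\vec e,n}$ goes to itself at the initial vertex of $\vec e$ and to $y_{\vec e,n}$ at the terminal vertex.

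\begin{lemma}\label{lem:quotient}
For each $\xi\in\partial\Pi$ there are a group $Q$ and homomorphisms $\phi_v\from G_v\to Q$ that agree on the edge groups, are trivial when $b_\xi(v)>0$, and are not all trivial.
\end{lemma}

\begin{proof}
At each vertex $v$ choose an outgoing edge $\vec e(v)$ along which $b_\xi$ drops by more than $1/4$. In each tree choose a ray as in Lemma~\ref{lem:ray}; the lemma applies to translated trees because it holds for every $\xi$. We arrange that $\phi_v(x_{\vec e,n})=1$ for $\vec e\neq\vec e(v)$. Writing $q_{v,n}=\phi_v(x_{\vec e(v),n})$ for $n\le N$, we prescribe the value $q_{v,n}$ for $y_{\vec e(v),n}$ and for the words along the chosen rays of the trees $T(\vec e(v),n,h)$. All other words $y$ receive the value $1$. Such values satisfy~\eqref{eq:pants}.

Let $\phi_v$ be trivial when $b_\xi(v)>0$. Treat the layers $-(i+1)/4<b_\xi\le-i/4$ in the order $i=0,1,\dots$, one vertex at a time, enlarging $Q$ as we go and taking unions at limits. A value $q_{v,n}$ is prescribed in $F_u$, or in $F_e$ with $e\ni u$, only if $b_\xi(u)<b_\xi(v)-1/4$. So when we reach $u$ all of these values are known, and they are trivial on any edge with an end in $\set{b_\xi>0}$.

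Use Lemma~\ref{lem:higman}(1) to realise them on $F_u$, and on those $F_e$ not already dealt with. This defines a homomorphism on $A_u$, which we extend to $A_u'$. Put $q_{u,n}=\phi_u(z_n)$ for $1\le n\le N$, and let $q_{u,0}$ be any non-trivial element. This defines $\phi_u$. Agreement on the edge groups is built into the prescribed values.
\end{proof}

\subsection{The complex $L$}

For each edge $e$ take a finite connected simplicial graph $M'_e$ with two non-adjacent vertices $+$ and $-$, an edge path $\iota_e$ between them, and $\pi_1(M'_e,+)=G_e$. Let $M_e=M'_e\times\Delta^3$, triangulated without new vertices and containing $M'_e$ over one vertex of $\Delta^3$. At a vertex $v$, glue the four complexes $M_e$ along $\set{+,-}$. Attach finitely many triangulated cells so that the four paths $\iota_e$ become homotopic and the inclusions induce the given maps $G_e\to G_v$. Call the result $M'_v$, and form $M_v=M'_v\times\Delta^3$ in the same way. Put
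\[
L_v=\sd\Skel_2M_v,\qquad L_e=\sd\Skel_1M_e,\qquad L_P=\set{+,-}
\]
for vertices, edges and pentagons respectively, where $\sd$ is barycentric subdivision. Then $L_v$ is flag, each $L_e$ is a full subcomplex of it, and any two of these meet exactly in $\set{+,-}$.

Let $L=\bigcup_c c\times L_c$, the union over the cells of $\Pi$ glued by these inclusions. It is a pure $2$-complex whose cells are products $c\times\Delta$, and it contains two disjoint copies $\Pi^\pm$ of $\Pi$. The projection $\pi\from L\to\Pi$ is proper. Compactify $L$ to $\bar L=L\cup\partial\Pi$, using preimages under $\pi$ as neighbourhoods of the points at infinity.

\begin{lemma}\label{lem:essential}
For each $\xi\in\partial\Pi$, some loop in $L$ is essential in $\bar L-\set\xi$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:quotient} gives a map $L\to K(Q,1)$ that collapses $\Pi^\pm$, sends the paths $\iota_e$ to trivial loops, induces $\phi_v$ on each $L_v$, and is constant outside the preimage of a bounded neighbourhood of the horoball $\set{b_\xi\le0}$. It extends by a constant over $\partial\Pi-\set\xi$.
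\end{proof}

\begin{proposition}\label{prop:Lsc}
The space $\bar L$ is simply connected.
\end{proposition}

\begin{proof}
It is clearly path connected. Regard elements of $G_v$ as loops in $v\times L_v$ based on $\Pi^+$, and identify $\Pi^+\cup\partial\Pi$ with the closed disc $\bar\Pi$. A \emph{comb loop} at $v$ is the word on the edge entering a comb at $v$ in some tree $T(\vec e,n,1)$.

We claim that a comb loop at $v$ contracts through loops $y^t$ based at $R_t(v)$, with $\pi(y^t)$ within Euclidean distance $O(1-|v|)$ of $R_t(v)$. Consider first a branch of a tooth. It determines a map to $L$ of a planar surface, with an annulus in $e\times L_e$ for each edge and a sphere with holes for each relation~\eqref{eq:pants}. The end compactification of this surface is a disc. By~\eqref{eq:tooth}, the part beyond an edge of depth $i$ projects to a set whose diameter and distance from $\partial\Pi$ are $O(\kappa^i(1-|v|))$. So the map extends over the ends, and the loop on the first edge of the branch contracts in $\bar L$ over a set of diameter $O(1-|v|)$. Now slide the comb loop along the spine, with its base point in $\Pi^+$. During the pause at each vertex, apply~\eqref{eq:pants} and contract the factors belonging to the tooth. Nothing is left at the end of the spine. Joining the base point to $R_t(v)$ by a segment proves the claim.

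Let $f$ be any loop in $\bar L$. Its restriction to $f^{-1}(L)$ is proper. A homotopy of this restriction whose tracks have projections of uniformly bounded hyperbolic diameter extends to a homotopy of $f$, fixed elsewhere. By such a homotopy we make the restriction a locally finite concatenation of edges of $\Pi^+$ and loops in the fibres $L_v$. Each fibre loop is a word in the $x_{\vec e,n}$. By the definition of $G_e$ and the first $m$ levels of $T(\vec e,n,1)$, each $x_{\vec e,n}$ is homotopic, over a ball of fixed radius, to a concatenation of edges of $\Pi^+$ and comb loops.

We may thus assume that $f$ is a loop $f_0$ in $\bar\Pi$, except that on countably many intervals $I_i$, where $f_0$ is constant at $v_i$, it runs around a comb loop or its inverse. Moreover $|v_i|\to1$ if there are infinitely many intervals. Take the homotopy $R_t\circ f_0$ and replace it on each $I_i\times[0,1]$ by the contraction above. The sizes of these changes tend to zero, so the result is continuous. It is a homotopy from $f$ to a loop in the disc $\bar\Pi$.
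\end{proof}

The second sheet and the factors $\Delta^3$ were included for the following purpose.

\begin{lemma}\label{lem:puncture}
Let $\sigma$ be a closed simplex of a simplicial subdivision of $L$ in which every cell of $L$ is a full subcomplex. Then $\bar L-\sigma$ is simply connected.
\end{lemma}

\begin{proof}
The simplex misses one sheet, say $\Pi^-$. Form $\bar L^\circ$ from $\bar L$ by deleting the interiors of the closed pentagons $P\times\set+$ that meet $\sigma$. Then $\bar L-\sigma$ deformation retracts to $\bar L^\circ-\sigma$. The paths $\iota_e$ give a homotopy over $\Gamma$ from $\partial P\times\set+$ to $\partial P\times\set-$. So $\bar L^\circ$ is a retract of $\bar L$, and is simply connected. Near $\sigma$ it coincides with $\pi^{-1}(\Gamma)$. It therefore suffices to show that a map to $\pi^{-1}(\Gamma)$ of a compact manifold of dimension at most $2$, whose boundary misses $\sigma$, can be replaced by one missing $\sigma$ with the same boundary values.

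Now $\pi^{-1}(\Gamma)$ is the $2$-skeleton of the graph of spaces $M=\bigcup_{c\subset\Gamma}c\times M_c$. Since $\Skel_2M_c\subset M'_c\times\partial\Delta^3$, deleting $\sigma$ does not change the homotopy type of any of $v\times M_v$, $e\times M_e$ or $v\times M_e$. By the gluing lemma, $M-\sigma\to M$ is a homotopy equivalence, and we can move the map into $M-\sigma$. We then push it out of the cells of dimension at least $3$, in decreasing order of dimension. For a cell disjoint from $\sigma$ this is cellular approximation. Any other such cell $\tau$ meets $\sigma$ in a simplex in its boundary, so $\tau-\sigma$ retracts to $\partial\tau-\sigma$.
\end{proof}

\section{A $\CAT(-1)$ group}\label{sec:group}

\subsection{The reflection construction}

For each $2$-cell $c\times\Delta$ of $L$ take a regular right-angled hyperbolic dodecahedron having $c$ as a vertex, edge or facet, and identify the normal link of $c$ with $\Delta$. Call a face \emph{inner} if it meets $c$ and \emph{outer} otherwise. The inner faces are labelled by the pairs $(c',\Delta')$, where $c'$ is a face of $c$ and $\Delta'$ is a possibly empty face of $\Delta$. Glue faces with equal labels by the isometries that respect labels. We obtain a locally finite cocompact $H$-complex $C$ which deformation retracts to $\Pi$.

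The outer faces contained in the face $(c,\Delta)$ form a ball of dimension $\dim c+\dim\Delta$. This identifies the union of all outer faces with $L$. Call two outer facets equivalent if they come from different dodecahedra and share an edge, and call the unions of the classes so generated \emph{mirrors}.

The mirrors $C_s$ are the dual blocks of the vertices $s$ of a triangulation $L^\#$ of $L$. Explicitly, the edges in the fibres $L_v$ are bisected, and a pentagon, rectangle or triangle is replaced by the subcomplex of the icosahedron dual to its $6$, $8$ or $9$ outer facets. For triangles this is Dranishnikov's subdivision~\cite{dranishnikov}. Each of these three discs is flag and has no chord, and the subdivided $1$-skeleton of $L$ has no $3$-cycle. So $L^\#$ is flag and the cells of $L$ are full subcomplexes.

Let $W$ be the right-angled Coxeter group with nerve $L^\#$. Let $X=\bigcup_{w\in W}wC$ be obtained by reflecting $C$ in its mirrors. The group $G=W\rtimes H$ acts geometrically on $X$. We use the standard properties of this construction from~\cite[Chapters 4, 5, 8 and 11]{davis}. For $w\in W$ the set $\In(w)=\set{s\mid |ws|<|w|}$ spans a possibly empty simplex of $L^\#$. The chamber $wC$ meets the shorter chambers in the union of its mirrors indexed by $\In(w)$. For $w\ne1$ this union is contractible, so $X$ is contractible.

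\begin{lemma}
The space $X$ is $\CAT(-1)$ and $\Pi$ is convex in $X$.
\end{lemma}

\begin{proof}
The vertex links are all-right spherical complexes, so by Gromov's criterion~\cite[II.5]{bh} we must check that they are flag. The link of $v\in\Pi$ is the union, over the cells $c\ni v$, of the join of $L_c$ with the link of $v$ in $c$. It is flag because $L_v$ is flag, each $L_e$ is full in $L_v$, and $L_e\cap L_{e'}=L_P$ at a corner of a pentagon $P$. The link of $v$ in $\Pi$ is a full subcomplex, which gives local convexity and hence convexity.

Any other vertex of $C$ lies on $i\geq1$ mirrors, and the smallest inner face containing it has dimension $i$. Its link in $X$ is the $i$-fold suspension of the link of that face. The latter is the link of a simplex in one of the flag complexes just considered, so is flag.
\end{proof}

The walls of $X$ are fixed sets of reflections, so they are convex, as are the closed half-spaces they bound. Hence the following intersections of half-spaces are convex: the chambers, the sets $C\cup sC$, and the sets
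\[
X_w=\bigcup\set{wuC\mid |wu|=|w|+|u|}.
\]
For a generator $s$, the set $X_s$ is the half-space beyond $C_s$. In general $X_w$ contains the complement of $\bigcup_{s\in\In(w)}wX_s$.

Bars will denote closures in $\bar X=X\cup\partial X$. Thus $\bar C=C\cup\partial\Pi$, and the closure of $L$ is $\bar L$. Nearest point projection extends to a retraction $\varpi\from\bar X\to\bar C$, which is the end of a strong deformation retraction along geodesics. It maps $\bar X-\bar C$ into $L$. We have
\begin{equation}\label{eq:project}
\varpi(\bar X_s)\subset C_s.
\end{equation}
Indeed, the geodesic from $y\in X_s$ to $\varpi(y)$ contains a point fixed by $s$. The projection of that point to the $s$-invariant convex set $C\cup sC$ is fixed by $s$, so lies in $C_s$ and equals $\varpi(y)$.

It follows that $\bar X_s$ misses $\partial\Pi$. It also follows that the deformation preserves every half-space that meets $C$, and hence every chamber that meets $C$.

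\subsection{Pushing discs to infinity}

\begin{proposition}\label{prop:halfspace}
The space $\partial X$, and the boundary at infinity of every half-space, are simply connected.
\end{proposition}

\begin{proof}
Every half-space is a translate of some $X_s$, so let $Y$ be $X$ or $X_s$. Let $f\from S^j\to\partial Y$ with $j\in\set{0,1}$, and extend it to $F\from D^{j+1}\to\bar Y$. We shall push $F$ off the chambers of $Y$.

Metrise $\bar X$ by rescaling arc length by $e^{-\epsilon d(o,\cdot)}$, for a point $o\in\Pi$ and a small $\epsilon$, as in~\cite{bhk}. A convex set at distance $R$ from $o$ then has diameter $O(e^{-\epsilon R})$. So the diameters of the sets $w\bar C$ tend to zero, and they are $O(e^{-\epsilon'|w|})$ for some $\epsilon'>0$.

If distinct chambers $wC$ and $w'C$ with $|w|=|w'|$ meet, then $w^{-1}w'$ lies in the finite group generated by a simplex meeting $\In(w)$. There are boundedly many such $w'$. We can therefore colour $W$ with finitely many colours so that chambers of equal length and colour are disjoint. Remove the chambers of $Y$ in stages, by increasing length and, within each length, one colour at a time.

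Consider one stage, and let $Y'$ be the closed set consisting of $\partial Y$ and the chambers that remain after it. For a chamber $wC$ removed at this stage,
\[
w\bar C\cap Y'=A_w:=w\Bigl(\partial\Pi\cup\bigcup_{s\notin\In(w)}C_s\Bigr).
\]
The set $w^{-1}A_w$ is the complement in $\bar L$ of an open regular neighbourhood of the simplex $\In(w)$. So $A_w$ is simply connected, by Proposition~\ref{prop:Lsc} and Lemma~\ref{lem:puncture}.

The other chambers of this stage lie in $\bigcup_{s\in\In(w)}w\bar X_s$, which misses $w\partial\Pi$. Hence the sets $w\bar C$ of this stage have pairwise disjoint neighbourhoods $O_w$, which we take to have at most twice their diameters.

A point of $Y'$ close enough to $w\bar C$ lies either in $\bar X_w$ or in a remaining chamber that meets $wC$. In both cases its geodesic to $w\bar C$ stays in $Y'$: in the first because $X_w$ is convex and $\bar X_w-w\bar C\subset Y'$, and in the second by the remark following~\eqref{eq:project}. So there is a smaller open neighbourhood $O'_w$ of $w\bar C$ such that the inclusion $Y'\cap O'_w\to Y'\cap O_w$ factors up to homotopy through $A_w$.

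Suppose that $F$ has been pushed off the chambers of the earlier stages. Choose a compact manifold neighbourhood $D_w$ of $F^{-1}(w\bar C)$ in $F^{-1}(O'_w)$. Its boundary maps to $Y'\cap O'_w$. As $A_w$ is simply connected and $\dim D_w\le2$, we can redefine $F$ on the interior of $D_w$ to take values in $Y'\cap O_w$. Do this for all $w$ in the stage. The new map is continuous because the diameters of the $O_w$ tend to zero. It extends $f$ and has image in $Y'$.

A stage of length $n$ moves $F$ by $O(e^{-\epsilon'n})$, and there are boundedly many stages of each length. The maps therefore converge uniformly, and the limit is an extension of $f$ with image in $\partial Y$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (2), (3) and (4) are equivalent by Proposition~\ref{prop:empty}, and (3) implies (1). We show by induction on $k$ that $\dim E_k<1$ implies $E_k=\emptyset$, starting from $E_0=\emptyset$.

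Since $E_{k-1}\subset E_k$, the inductive hypothesis gives $E_{k-1}=\emptyset$, so $\partial G$ is $\LC^{k-1}$. Every non-empty open subset of $\partial G$ contains an arc and so has dimension at least $1$. Thus the complement of $E_k$ is dense. A non-surjective map $S^k\to\partial G$ therefore misses a point outside $E_k$, and is null-homotopic. By Propositions~\ref{prop:tame} and~\ref{prop:lc}, $\partial G$ is $\LC^k$. Hence $E_k=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $G$ and $X$ from Section~\ref{sec:group}. By Proposition~\ref{prop:halfspace}, $\partial G=\partial X$ is simply connected, and in particular $G$ is one-ended. We show that
\[
E_1=\bigcup_{w\in W}w\,\partial\Pi.
\]

Let $\xi\in\partial\Pi$. By Lemma~\ref{lem:essential}, some edge loop $s_1,\dots,s_n$ in $L^\#$ is essential in $\bar L-\set\xi$. The sets $\partial X_{s_i}$ are path connected and miss $\xi$, and consecutive ones both contain $s_is_{i+1}\partial\Pi$. Choose a loop running through them in turn. By~\eqref{eq:project} its projection runs through the mirrors $C_{s_i}$ in turn, so is homotopic to the edge loop. As $\varpi$ maps $\partial X-\set\xi$ into $\bar L-\set\xi$, we have $\xi\in E_1$. Since $E_1$ is invariant, it contains every $w\,\partial\Pi$.

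Now let $\xi$ lie in none of these circles. The ray from $o$ to $\xi$ is not contained in finitely many chambers, so it passes strictly beyond infinitely many walls. For each such wall, the distance along the ray from the near half-space is convex and eventually positive, so it is unbounded. Hence $\xi$ is not in the boundary of the near half-space. The far half-spaces leave every compact set, so their closures shrink to $\xi$. Every compact subset of $\partial X-\set\xi$ therefore lies in the boundary of one of the near half-spaces. By Proposition~\ref{prop:halfspace}, $\xi\notin E_1$.

Finally, $e^{-(\xi\cdot\eta)_o}$ is a visual metric on the boundary of any $\CAT(-1)$ space~\cite{bourdon}. Since $o\in\Pi$ and $\Pi$ is convex, it restricts to half the chordal metric on $\partial\Pi$. Elements of $G$ act by bi-Lipschitz maps, so all of the circles are rectifiable.
\end{proof}

The circles in this example are nowhere dense, so even a residual set of points with simply connected complement does not force local simple connectedness. Two questions about the borderline remain. First, our example has positive length, and the proof of Proposition~\ref{prop:chains} needs an exponent strictly less than $1$.

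\begin{question}
Can $E_k$ be non-empty and have zero one-dimensional Hausdorff measure?
\end{question}

Second, the construction uses compact right-angled hyperbolic polyhedra, which exist only in low dimensions.

\begin{question}
For each $k\geq2$, is there a one-ended hyperbolic group for which $E_k$ has Hausdorff dimension exactly $1$ in some visual metric?
\end{question}

\end{document}
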